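\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\top}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ty}{\tilde y}

\title{The Wishart law for large dimensional sample covariance matrices of non-Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most procedures of multivariate analysis, including those that estimate the population spectrum, see the data only through the sample covariance matrix $S_p$. For Gaussian data its law is known exactly. For other data, random matrix theory recovers the Gaussian behavior one statistic at a time, while total variation approximations of the whole matrix have required $n\gg p^3$ observations in dimension $p$.

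We prove that $n\ge Cp$ observations are enough. If the data are a linear image of i.i.d.\ variables with a smooth density, then six moments of these variables determine the law of $S_p$ up to $O(\sqrt p/n)$ in total variation, uniformly in the population covariance $\Sigma_p$. We give necessary and sufficient conditions for this law to be asymptotically Wishart. With no moment matching beyond mean and variance, $S_p$ can be coupled to a Wishart matrix at Frobenius distance $O(\|\Sigma_p\|\sqrt{p/n})$. The linear sample size is optimal: for every non-Gaussian law, the total variation distance tends to one once $p/n$ exceeds a constant.

Under our conditions, every estimator and every test based on $S_p$ inherits its Gaussian theory. In particular, no such estimator improves, in the minimax sense, on the sample eigenvectors.
\end{abstract}

\section{Introduction}

Suppose that we observe an $n\times p$ data matrix $X=Y\Sigma_p^{1/2}$, where the entries of $Y$ are i.i.d.\ with mean 0 and variance 1, and both $n$ and $p$ are large. El Karoui (2008) showed that the spectral distribution of $\Sigma_p$ can be recovered from $S_p=X^\T X/n$ by inverting the Mar\v{c}enko--Pastur equation. One attraction of his method is that the data need not be Gaussian.

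That guarantee is a law of large numbers. A statistician also wants to know how an estimator fluctuates, how to calibrate a test, and whether another procedure would do better. One such question, raised in the same paper, is whether information about the eigenvalues can be used to improve on the sample eigenvectors. These questions are much easier for Gaussian data, because $nS_p$ then has the Wishart law. We ask when this remains approximately true of non-Gaussian data.

Two known answers illustrate the difficulty. When $n\gg p^3$, the entries of $S_p$ obey a joint central limit theorem in total variation (Bubeck and Ganguly, 2018), which covers all their functions at once. But for $n\ll p^3$ the entries are not jointly close to Gaussian, even for Gaussian data. When $p/n\to\gamma>0$, the Gaussian behavior has been recovered for many particular statistics, such as the largest eigenvalue or the trace of a smooth function of $S_p$. Each of these results needs its own proof, and often its own assumptions on $\Sigma_p$.

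We show that the whole matrix is universal in the proportional regime. For example, suppose that the entries of $Y$ have a smooth density and that their third, fourth and sixth moments are $0$, $3$ and $15$. There is then a $\gamma_0>0$ such that, for $p/n\le\gamma_0$, every $\Sigma_p$ and every Borel set $B$ of matrices,
\[
\big|P(S_p\in B)-P(S_p^G\in B)\big|\le C\sqrt p/n ,
\]
where $S_p^G$ is computed from Gaussian data. None of the three moment conditions can be dropped when $p/n$ has a positive limit. Nor can the restriction on $p/n$: for large $p/n$ the two laws become singular, however many moments agree.

The paper makes two contributions. The first is this approximation, in a regime where $S_p$ has about $p^2/2$ coordinates and is an average of only $O(p)$ terms. The second is the method. We show that one observation can be spread over the others, along a direction that cannot be recovered from the result. Its distribution then matters only through a few moments.

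Section \ref{sec:back} gives background and the identity behind this idea. Section \ref{sec:res} states the results, draws statistical consequences and discusses earlier work. Section \ref{sec:ex} shows through examples that the conditions are needed. Section \ref{sec:proof} proves the approximation, and the Appendix contains one Fourier estimate.

Throughout, $C$ and $c$ are positive constants that may depend on the laws of the entries and on fixed orders of moments or derivatives. They never depend on a matrix size or on $\Sigma_p$. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The letter $G$ denotes a standard Gaussian variable or matrix.

\section{Background: the law of a sample covariance matrix}\label{sec:back}

\subsection{Changing point of view: from statistics to the whole matrix}

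We compare random matrices through two distances between their laws:
\[
\tv(A,A')=\sup_B|P(A\in B)-P(A'\in B)|,\qquad d_W(A,A')=\inf E\|A-A'\|_F ,
\]
the infimum being over couplings. By Kantorovich duality, $d_W$ is also the largest difference between the means of a function that is 1-Lipschitz for $\|\cdot\|_F$.

Write $W_f=Y^\T Y$ when the entries of $Y$ have law $f$, and $W_G$ in the Gaussian case. Since $S_p=\Sigma_p^{1/2}W_f\Sigma_p^{1/2}/n$, a total variation bound for $W_f$ holds for all $\Sigma_p$ at once. Such a bound requires some smoothness, because discrete entries give a discrete $W_f$. We call a law \emph{regular} if
\begin{itemize}
\item it has mean 0, variance 1 and finite moments of all orders;
\item it has a density $f=e^{-V}$, with $V$ smooth and $V^{(k)}$ bounded for each $k\ge2$.
\end{itemize}
Examples, after standardization, are the Gaussian, logistic and hyperbolic secant laws, and any bounded variable plus an independent Gaussian one.

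A regular density is bounded and rapidly decreasing. Indeed, the bound on $V''$ gives $f(y+h)\ge cf(y)$ for all $h$ in $[0,1]$ or all $h$ in $[-1,0]$, so $f(y)\le C\int_{y-1}^{y+1}f$. Also $|V'(y)|\le C(1+|y|)$, so $f'$ is integrable.

\subsection{Standard tools}

\begin{fact} We will use the following results.
\begin{enumerate}
\item Applying the same map, possibly with independent randomization, to two random elements does not increase $\tv$.
\item If a statistic has means $\delta$ apart under two laws, and variances $\sigma_0^2,\sigma_1^2$, then
\[
\tv\ge \frac{\delta^2}{\delta^2+2\sigma_0^2+2\sigma_1^2}.
\]
\item If $u$ is uniform on the unit sphere of $\R^N$, $N\ge3$, and $v$ is a unit vector, then $q=\ip uv$ has a symmetric density bounded by $\sqrt N(1-q^2)^{(N-3)/2}$.
\item If $\xi_i$ are independent and centered, with $E\xi_i^{2k}\le C_k$, then $E(\sum a_i\xi_i)^{2k}\le C_k'\|a\|^{2k}$.
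\item For an $N\times p$ Gaussian matrix, $\Var\psi(G)\le E\|\nabla\psi(G)\|_F^2$ and $E\|G\|^2\le C(N+p)$.
\item (Rudelson and Vershynin, 2015, Theorem 1.1.) If a random vector has independent coordinates with densities bounded by $b$, its orthogonal projection on any $k$-dimensional subspace has a density bounded by $(Cb)^k$, with $C$ absolute.
\end{enumerate}
\end{fact}
Point 2 follows from the Cauchy--Schwarz inequality, after centering the statistic at the midpoint of the two means. Point 4 is the Marcinkiewicz--Zygmund inequality.

\subsection{A fundamental identity: hiding one observation among the others}\label{sec:hide}

Let $Y$ be $N\times d$, with $d\le N-2$ and i.i.d.\ entries of density $f$. Put $F=f^{\otimes N}$. Let $z\in\R^d$ be a further observation, independent of $Y$, whose coordinates are independent with densities $f_1,\dots,f_d$. Given $(Y,z)$, draw $u$ uniformly from the unit sphere of $\ker Y^\T$, and set
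\begin{equation}\label{eq:tilde}
\tY=Y+uz^\T,\qquad\text{so that}\qquad \tY^\T\tY=Y^\T Y+zz^\T .
\end{equation}
Thus $\tY$ has only $N$ rows but produces the same sum of outer products as all $N+1$ observations. Write $\ty_j$ for its columns, and $du$ for the uniform probability on the unit sphere of $\R^N$. Let $\omega=\prod_{i=1}^dE\chi_{N-i}$, where $\chi_k^2$ is chi-square with $k$ degrees of freedom.

\begin{lemma}\label{lem:dens}
With respect to $d\tY\,du$, the pair $(\tY,u)$ has density
\begin{equation}\label{eq:dens}
\frac{\det(Y^\T Y)^{1/2}}{\omega}\prod_{j=1}^d\sqrt{2\pi}\,F(\ty_j-z_ju)f_j(z_j),
\qquad\text{where } z=\tY^\T u,\quad Y=\tY-uz^\T .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $Y$ is Gaussian. Consider a second law on pairs $(Y,u)$: take $u$ uniform, take the columns of $Y$ standard Gaussian in $u^\perp$, and tilt by $\det(Y^\T Y)^{1/2}/\omega$. By the form of the Wishart density and Bartlett's decomposition, the tilt turns the Wishart law with $N-1$ degrees of freedom into the one with $N$. So $Y^\T Y$ has the same distribution under both laws. Both laws are invariant under $O(N)$, which acts transitively on the pairs with a given nonsingular $Y^\T Y$. Hence they coincide.

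For general $f$, multiply by the likelihood ratio of $Y$ with respect to the Gaussian law. Given $u$, the density of $Y$ on $(u^\perp)^d$ becomes $(2\pi)^{d/2}\omega^{-1}\det(Y^\T Y)^{1/2}\prod_jF(y_j)$. Finally, $(Y,z)\mapsto\tY$ is an isometry from $(u^\perp)^d\times\R^d$ onto $\R^{N\times d}$.
\end{proof}

In words, the columns of $\tY$ are independent given $u$, apart from a determinant factor that we will simply bound. Recovering $u$ is then a problem with $d$ observations and $N$ unknowns. We will show that it cannot be solved, even approximately, when $d/N$ is small.

\section{Results and statistical considerations}\label{sec:res}

\subsection{Formulation of the approximation problem}

Let $S_p^f$ be the sample covariance matrix when the entries of $Y$ have law $f$. We seek bounds on the distance between $S_p^{f_0}$ and $S_p^{f_1}$ that hold for every positive semidefinite $\Sigma_p$. The Gaussian law is the main choice of $f_1$. We write $\kappa_j$ for the $j$-th cumulant of $f$.

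\subsection{The results}

\begin{theorem}\label{thm:main}
Let $f_0,f_1$ be regular laws with the same first $r$ moments, where $r\ge2$ is even. There are $\gamma_0>0$ and $C$ such that, for all $p\le\gamma_0n$ and all $\Sigma_p$,
\[
\tv(S_p^{f_0},S_p^{f_1})\le C\sqrt p\;n^{-(r-2)/4},\qquad
d_W(S_p^{f_0},S_p^{f_1})\le C\|\Sigma_p\|\sqrt p\;n^{-r/4}.
\]
\end{theorem}

Four matching moments therefore give a total variation distance $O(\sqrt{p/n})$, and six give $O(\sqrt p/n)$. The case $r=2$ applies to any two regular laws and gives $d_W\le C\|\Sigma_p\|\sqrt{p/n}$. For comparison, when $\Sigma_p=I_p$ the sampling error $\|S_p-I_p\|_F$ is of order $p/\sqrt n$, which is $\sqrt p$ times larger.

For the Wishart approximation we have an exact criterion.

\begin{theorem}\label{thm:wishart}
Let $f$ be regular. There is a $\gamma_0>0$ such that, along any sequence with $p\to\infty$ and $p/n\le\gamma_0$,
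\[
\tv(W_f,W_G)\to0\quad\Longleftrightarrow\quad
\kappa_4=0,\qquad \kappa_3^4\,\frac{p^2}{n}\to0,\qquad\kappa_6^2\,\frac pn\to0 .
\]
If $\kappa_3=\kappa_4=\kappa_6=0$, then $\tv(S_p^f,S_p^G)\le C\sqrt p/n$ for all $p\le\gamma_0n$ and all $\Sigma_p$.
\end{theorem}

The fifth moment plays no role. The last result shows that the required sample size has the right order.

\begin{theorem}\label{thm:break}
For every non-Gaussian law $f$ there is a $\gamma_1<\infty$ such that $\tv(W_f,W_G)\ge1-Ce^{-cp}$ whenever $p\ge\gamma_1n$.
\end{theorem}

Thus a non-Gaussian regular law with $\kappa_3=\kappa_4=\kappa_6=0$ yields a Wishart matrix at small aspect ratios and not at large ones. Such laws exist: take $(H+G)/\sqrt2$, with $H$ distributed on the four Gauss--Hermite nodes. The Mar\v{c}enko--Pastur equation holds at all aspect ratios, so it does not detect this change.

\subsection{Statistical considerations}

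\subsubsection{Transfer of Gaussian theory}

Assume that $\kappa_3=\kappa_4=\kappa_6=0$ and $p\le\gamma_0n$. By Theorem \ref{thm:wishart}, every statistic computed from $S_p$ has its Gaussian distribution up to $C\sqrt p/n$. This covers El Karoui's estimator of the spectrum and its successors, sample eigenvalues and eigenvectors, and the levels and powers of tests. It needs no eigenvalue gap, no bound on $\|\Sigma_p\|$ and no continuity of the statistic. In the other direction, every Gaussian minimax lower bound for a bounded loss applies to procedures based on $S_p$, even when $f$ is known.

Without moment matching, Theorem \ref{thm:main} still handles Lipschitz procedures. For instance, let $\phi(S_p)$ shrink the sample eigenvalues by a Lipschitz function $\phi$. Then $S\mapsto\phi(S)$ has the same Lipschitz constant for $\|\cdot\|_F$. So $E\|\phi(S_p)-\Sigma_p\|_F$ is within $C\operatorname{Lip}(\phi)\|\Sigma_p\|\sqrt{p/n}$ of its Gaussian value.

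\subsubsection{On covariance estimation and eigenvectors}

Let $\mathcal C=\{\Sigma:0\preceq\Sigma\preceq I_p\}$. Take a loss on $\mathcal C\times\mathcal C$ with values in $[0,1]$, convex in the estimate and invariant under orthogonal changes of basis. Examples are $\|\widehat\Sigma-\Sigma\|$ and $\|\widehat\Sigma-\Sigma\|_F^2/p$. Let $R_f$ denote the risk when the entries have law $f$.

\begin{corollary}\label{cor:vec}
Let $f$ be regular with $\kappa_3=\kappa_4=\kappa_6=0$, and let $p\le\gamma_0n$. For every estimator $\widehat\Sigma(S_p)$ with values in $\mathcal C$, there is an estimator $\Sigma^*(S_p)$ that keeps the eigenvectors of $S_p$ and satisfies
\[
R_f(\Sigma^*,\Sigma)\le\sup_{O\in O(p)}R_f(\widehat\Sigma,O\Sigma O^\T)+C\sqrt p/n\qquad\text{for all }\Sigma\in\mathcal C .
\]
\end{corollary}

Here $\widehat\Sigma$ may be built with exact knowledge of the population eigenvalues. So, under these conditions and for procedures based on $S_p$, the answer to El Karoui's question is negative. The corollary says nothing about procedures that go back to the raw data.

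\subsubsection{The case $p>n$}

When $p/n$ is large, we can exchange rows and columns. This gives a statement about the entire data matrix in the model $X=YA$, where $A$ is an unknown $p\times p$ matrix and $\Sigma_p=A^\T A$.

\begin{corollary}\label{cor:data}
Let $f$ be regular with $\kappa_3=\kappa_4=\kappa_6=0$, let $n\le\gamma_0p$, and let $U$ be a Haar orthogonal matrix independent of $Y$. Then, for every $\Sigma_p$,
\[
\tv\big(YU\Sigma_p^{1/2},\,G\Sigma_p^{1/2}\big)\le C\sqrt n/p .
\]
Hence, for any procedure based on $X$ and any loss in $[0,1]$ that depends on $A$ only through $\Sigma_p$, the largest risk over $\{A:A^\T A=\Sigma_p\}$ is at least the Gaussian risk at $\Sigma_p$ minus $C\sqrt n/p$.
\end{corollary}

In this regime no procedure at all can profit from the independence of the components.

\subsubsection{Existing related work}

Spectrum and covariance estimation were developed further by Ledoit and Wolf (2012), Kong and Valiant (2017), Koltchinskii (2024) and Deitmar (2025), among others. These works analyze particular estimators or functionals.

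For the law of the whole matrix, Jiang and Li (2015) and Bubeck et al.\ (2016) identified $n\asymp p^3$ as the threshold at which a Wishart matrix becomes a Gaussian one in total variation. The closest earlier result is that of Bubeck and Ganguly (2018). They treat log-concave entries, with the diagonal removed, when $n\gg p^3$ up to logarithms. Fang and Koike (2022) and Mikulincer (2022) give Gaussian approximations in other metrics, and Ch\'etelat and Wells (2019) study intermediate regimes for Gaussian data. Chen and Li (2026) derive total variation comparisons for spectra and for orthogonally invariant ensembles from a low-degree hypothesis. We know of no earlier Wishart approximation in total variation for non-Gaussian data with $n\ll p^3$.

Universality of particular statistics is a large subject; see Bai and Silverstein (2004), Tao and Vu (2012), Lee and Schnelli (2016) and Knowles and Yin (2017). Those results allow discrete entries and general aspect ratios, and they match fewer moments. Ours does not contain them, and Theorems \ref{thm:wishart} and \ref{thm:break} show that no statement about the whole matrix could.

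Several ingredients of the proof are borrowed.
\begin{itemize}
\item Replacing entries one at a time is Lindeberg's method, as used by Chatterjee (2006) and Tao and Vu (2012).
\item Passing through laws with a Gaussian component follows Johansson (2001) and Erd\H{o}s et al.\ (2010).
\item The second moment calculations are of the kind used for spiked models by Perry et al.\ (2018), and for a hidden direction with matched moments by Diakonikolas, Kane and Stewart (2017).
\end{itemize}
The new step is to use the identity (\ref{eq:tilde}), with $u$ hidden, to make each replacement small in total variation.

\section{Examples}\label{sec:ex}

We now exhibit statistics that detect each failure of our conditions. This proves the necessity part of Theorem \ref{thm:wishart}, and Theorem \ref{thm:break}. Write $W=Y^\T Y$. In the first three cases $f$ is regular and $2\le p\le n$. Moments are bounded with Fact 4, and the conclusion comes from Fact 2.

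\subsection{The case $\kappa_4\ne0$}
The statistic $\sum_j(W_{jj}-n)^2/n$ is a sum of independent terms. It has mean $p(2+\kappa_4)$ and variance $O(p)$. Hence $\tv(W_f,W_G)\to1$ as $p\to\infty$.

\subsection{The case $\kappa_3\ne0$}
Let $\xi_{ij}=W_{ij}/\sqrt n$. The statistic $\sum_{i<j}\xi_{ij}^3$ has mean $\binom p2\kappa_3^2/\sqrt n$. Terms with disjoint indices are independent. Two terms that share exactly the index $i$ have covariance
\[
\Var E(\xi_{ij}^3\mid Y_{1i},\dots,Y_{ni})=\Var\Big(\kappa_3n^{-3/2}\sum_tY_{ti}^3\Big)=O(n^{-2}).
\]
So the variance is $O(p^2)$, and $\tv(W_f,W_G)\ge c\min(1,p^2/n)$. Convergence thus forces $p^2/n\to0$, which also implies the condition on $\kappa_6$.

\subsection{The case $\kappa_3=\kappa_4=0$, $\kappa_6\ne0$}
The statistic $\sum_j(W_{jj}-n)^3/n^{3/2}$ has mean $p(8+\kappa_6)/\sqrt n$ and variance $O(p)$. Hence $\tv(W_f,W_G)\ge cp/n$.

\subsection{The case of large $p/n$}
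\begin{proof}[Proof of Theorem \ref{thm:break}]
Let $\Phi$ be the standard normal distribution function. Choose $t$ with $|P(Y_{11}\le t)-\Phi(t)|=2\delta>0$. With $y_j\in\R^n$ the columns of $Y$, put
\[
T=\sup_{\|u\|=1}\Big|\frac1p\#\{j:\ip u{y_j}\le t\}-\Phi(t)\Big| .
\]
This is unchanged by $Y\mapsto OY$ for $O\in O(n)$, so it is a function of $W$. For Gaussian $Y$, the Vapnik--Chervonenkis bound for half-spaces gives $ET\le C\sqrt{n/p}$ (Vershynin, 2018, Theorem 8.3.23). The bounded differences inequality then gives $P(T>\delta)\le e^{-cp}$ for large $p/n$. Under $f$, take $u$ to be the first basis vector. Hoeffding's inequality gives $P(T\le\delta)\le2e^{-cp}$.
\end{proof}

\section{Universality}\label{sec:proof}

The proof has two stages. We first show that a regular law can be exchanged for any other regular law that shares many moments with it, at a very small cost. This lets us assume that the entries have a Gaussian component. For such entries an explicit calculation gives the sharp dependence on the moments. Even and odd moments behave differently, so we prove the following more precise statement.

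\begin{theorem}\label{thm:gen}
Let $\alpha\ge4$ be even and let $\beta\ge\beta_0\ge3$ be odd. Suppose that two regular laws $f_0,f_1$ have the same even moments of order less than $\alpha$ and the same odd moments of order less than $\beta$. Suppose also that their odd moments of order less than $\beta_0$ vanish. Put
\[
\varepsilon=\sqrt p\;n^{1-\alpha/4}+p\,n^{1-(\beta+\beta_0)/4}.
\]
There are $\gamma_0>0$ and $C$ such that, for $p\le\gamma_0n$,
\[
\tv(W_{f_0},W_{f_1})\le C\varepsilon,\qquad d_W(W_{f_0},W_{f_1})\le C\sqrt n\,\varepsilon .
\]
\end{theorem}

We begin with an analytic lemma. Fix a regular $f=e^{-V}$, and let $F=f^{\otimes N}$ and $J=\int V''f$. Put $L=N^{1/100}$, and call a unit vector $u\in\R^N$ \emph{flat} if $\max_s|u_s|\le L/\sqrt N$.

The mixed second difference of $V$ gives
\begin{equation}\label{eq:mixed}
\frac{f(y-b)f(y-b')}{f(y)}=f(y-b-b')\exp\Big(bb'\int_0^1\!\!\int_0^1V''(y-\sigma b-\sigma'b')\,d\sigma\,d\sigma'\Big).
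\end{equation}
Multiplying over coordinates, we get for all unit vectors $u,u'$ and all $a,a'\in\R$
\begin{equation}\label{eq:shift}
\frac{F(y-au)F(y-a'u')}{F(y)}\le e^{C|aa'|}F(y-au-a'u').
\end{equation}
For $u\ne\pm u'$ and real $x,x',w$, write $q=\ip u{u'}$, $a=x-w$ and $a'=x'-w$, and define
\[
K(x,x',w)=\frac1{\sqrt{1-q^2}}\int_{\{y:\,\ip uy=x,\ \ip{u'}y=x'\}}\frac{F(y-au)F(y-a'u')}{F(y)} .
\]
The integral is against $(N-2)$-dimensional Lebesgue measure. By Fubini's theorem, an integral over $y\in\R^N$ of this ratio times a function of $(x,x')=(\ip uy,\ip{u'}y)$ equals the integral of that function against $K\,dx\,dx'$.

\begin{lemma}\label{lem:K}
Let $N$ be large enough, let $u\ne\pm u'$ be flat, and let $|x|,|x'|,|w|\le L$.
\begin{enumerate}
\item[(i)] We have $K\le C(1-q^2)^{-1/2}e^{C|aa'|}$.
\item[(ii)] If $|q|\le1/2$, then $2\pi K\le(1-q^2)^{-1/2}\exp(Jqaa'+N^{-9/20})$.
\item[(iii)] If $|q|\le N^{-1/5}$, then $K=K_0+O(e^{-cL^2})$, where $|\partial_x^jK_0|\le C_jN^{-j/6}$ for every $j\ge0$.
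\end{enumerate}
\end{lemma}

The proof is in the Appendix. We use (i) and (ii) to show that the direction $u$ of Section \ref{sec:hide} stays hidden. We then use (iii) to exploit the matching moments.

\begin{proposition}\label{prop:hide}
In the setting of Section \ref{sec:hide}, let $f$ be regular and let $f_1,\dots,f_d$ belong to a fixed finite set of regular laws. There is a $C_0$ such that the following holds for $N\ge C_0(d+1)$. There is an event $\mathcal G$, determined by $(\tY,u)$, on which $u$ is flat and whose complement has negligible probability. If $\tY$ is drawn conditionally on $\mathcal G$, and $u,u'$ are drawn independently from the law $\pi_{\tY}$ of $u$ given $\tY$ and $\mathcal G$, then
\[
P\big(|\ip u{u'}|>N^{-1/5}\big)\le Ce^{-\sqrt N}.
\]
\end{proposition}

\begin{proof}
Let $\eta\in(0,1/4]$ be a constant, chosen below in terms of $f$. Take $C_0$ so large that $d\le\sum_jEz_j^4\le\eta N/2$. Let $\mathcal G$ be the event that $u$ is flat and
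\[
\det(Y^\T Y)^{1/2}\le e^L\omega,\qquad\max_j|z_j|\le L,\qquad\sum_jz_j^4\le\eta N .
\]
Given $Y$, the vector $u$ is uniform on a sphere in dimension at least $3N/4$. So, by Fact 3, it fails to be flat with negligible probability. The same holds for the two conditions on $z$, by Markov's inequality and Fact 4. The Cauchy--Binet formula gives $E\det(Y^\T Y)=N!/(N-d)!$, and Fact 5 gives $(E\chi_k)^2\ge k-1$. Hence
\[
\frac{E\det(Y^\T Y)}{\omega^2}\le\frac{N(N-1)}{(N-d)(N-d-1)}\le4 ,
\]
and the determinant condition fails with probability at most $4e^{-2L}$. Enlarging $C_0$, we may assume that $P(\mathcal G)\ge1/2$.

Let $h(\tY,u)$ be the density (\ref{eq:dens}) times the indicator of $\mathcal G$. Put $\bar h=\int h\,du$ and $\mathbf F(\tY)=\prod_jF(\ty_j)$. The probability that we must bound is at most twice
\[
\int\frac1{\bar h(\tY)}\iint_{|q|>N^{-1/5}}h(\tY,u)h(\tY,u')\,du\,du'\,d\tY .
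\]
The set where $\bar h<e^{-\sqrt N}\mathbf F$ contributes at most the integral of $\bar h$ over that set, which is at most $e^{-\sqrt N}$. The rest contributes at most
\begin{equation}\label{eq:rest}
e^{\sqrt N}\iint_{|q|>N^{-1/5}}I(u,u')\,du\,du',\qquad I(u,u')=\int\frac{h(\tY,u)h(\tY,u')}{\mathbf F(\tY)}\,d\tY .
\end{equation}
Now $I$ vanishes unless $u$ and $u'$ are flat. In that case, bounding the two determinants and integrating column by column gives
\[
I(u,u')\le e^{2L}\,E\Big[\mathbf 1_{\mathcal A}\prod_j2\pi K(z_j,z_j',0)\Big].
\]
Here $z,z'$ are independent copies of $z$, and $\mathcal A$ is the event that both satisfy the last two conditions defining $\mathcal G$. On $\mathcal A$ we have $\sum_j z_j^2z_j'^2\le\eta N$, and therefore $\sum_j|z_jz_j'|\le\eta N$.

Suppose that $|q|\le1/2$. The inequality $e^{t-t^2/2}\le1+t+t^2/2$ holds for all real $t$. So $Ee^{\xi-\xi^2/2}\le e^{E\xi^2/2}$ for every centered $\xi$. Applying this to the independent variables $Jqz_jz_j'$ gives
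\[
E\big[\mathbf 1_{\mathcal A}e^{Jq\ip z{z'}}\big]\le e^{J^2q^2(\eta N+d)/2}\le e^{J^2\eta Nq^2},
\]
which we combine with Lemma \ref{lem:K}(ii). If instead $|q|>1/2$, Lemma \ref{lem:K}(i) bounds the product on $\mathcal A$ by $(1-q^2)^{-d/2}e^{C\eta N}$, and $\eta N\le4\eta Nq^2$. In both cases
\[
I(u,u')\le(1-q^2)^{-d/2}\exp\big(C_1\eta Nq^2+N^{11/20}+2L\big),
\]
where $C_1$ depends only on $f$. Choose $\eta\le1/(8C_1)$. By Fact 3 and the bound $(1-q^2)^{(N-3-d)/2}\le e^{-Nq^2/4}$, the quantity (\ref{eq:rest}) is at most
\[
2\sqrt N\exp\big(\sqrt N+N^{11/20}+2L-N^{3/5}/8\big)\le Ce^{-\sqrt N}.\qedhere
\]
\end{proof}

We can now change the law of a single entry of the data matrix.

\begin{proposition}\label{prop:swap}
Fix a finite set of regular laws, containing $f$, $g_0$ and $g_1$. Suppose that $g_0$ and $g_1$ have the same first $m$ moments. Let $Y$ be $N\times p$ with i.i.d.\ entries of law $f$. Let $v_i=(x_i,z)\in\R^p$, for $i=0,1$, be independent of $Y$ and have independent coordinates with laws in the set, where $x_i$ has law $g_i$. If $N\ge C_0p$, then
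\[
\tv\big(Y^\T Y+v_0v_0^\T,\ Y^\T Y+v_1v_1^\T\big)\le CN^{-m/12}.
\]
\end{proposition}

\begin{proof}
Write $Y=(y,Y_-)$, where $y$ is the first column. Apply the construction of Section \ref{sec:hide} to $Y_-$ and $z$, with $d=p-1$, obtaining $u$ and $\tY=Y_-+uz^\T$. Put
\[
w=\ip uy,\qquad\ty=y+(x_i-w)u .
\]
Then
\[
\tY^\T\tY=Y_-^\T Y_-+zz^\T,\qquad\tY^\T\ty=Y_-^\T y+x_iz,\qquad\|\ty\|^2+w^2=\|y\|^2+x_i^2 .
\]
So $Y^\T Y+v_iv_i^\T$ is a fixed function of $(\tY,\ty,w)$. By Fact 1 it suffices to compare the two laws of this triple.

The pair $(\tY,u)$ is independent of $(y,x_i)$. Given $u$, the map $(y,x_i)\mapsto(\ty,w)$ is an orthogonal involution of $\R^{N+1}$. Hence, given $(\tY,u)$, the pair $(\ty,w)$ has density
\[
F\big(\ty-(x-w)u\big)g_i(x),\qquad\text{where }x=\ip u{\ty}.
\]
Conditioning on the event $\mathcal G$ of Proposition \ref{prop:hide} has a negligible cost. By Fact 4, so does discarding the region where $|x|>L$ or $|w|>L$. Put
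\[
\Delta=(g_0-g_1)\mathbf 1_{[-L,L]},\qquad\Delta_u(\ty,w)=F\big(\ty-(x-w)u\big)\Delta(x)\mathbf 1_{|w|\le L}.
\]
Up to a negligible term, the distance is at most $E\|\int\Delta_u\,\pi_{\tY}(du)\|_{L^1}$. Apply the Cauchy--Schwarz inequality against the measure $F(\ty)\mathbf 1_{|w|\le L}\,d\ty\,dw$, which has mass $2L$, and then Jensen's inequality. The bound becomes
\begin{equation}\label{eq:cs}
\big(2L\,E\,k(u,u')\big)^{1/2},\qquad k(u,u')=\iint\frac{\Delta_u\Delta_{u'}}{F(\ty)}\,d\ty\,dw ,
\end{equation}
where $(u,u')$ is distributed as in Proposition \ref{prop:hide}.

We first bound $k$ crudely. By (\ref{eq:shift}) and the boundedness of $\Delta$,
\[
k(u,u)\le Ce^{CL^2}\int_{-L}^L\int F\big(\ty-2(\ip u{\ty}-w)u\big)\,d\ty\,dw=2CLe^{CL^2},
\]
because the argument of $F$ is a reflection of $\ty$. By Cauchy--Schwarz the same bound holds for $|k(u,u')|$. Since $L^2=N^{1/50}$, Proposition \ref{prop:hide} shows that the pairs with $|q|>N^{-1/5}$ make a negligible contribution to $Ek$.

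For the remaining pairs we have
\[
k(u,u')=\int_{-L}^L\iint\Delta(x)\Delta(x')K(x,x',w)\,dx\,dx'\,dw .
\]
Use Lemma \ref{lem:K}(iii) and expand $K_0$ in $x$ around 0 to order $m$. For $j\le m$ the integral $\int x^j\Delta(x)\,dx$ is negligible, because the moments match before truncation. The remainder is at most $C|x|^{m+1}N^{-(m+1)/6}$. Hence $|k(u,u')|\le CLN^{-(m+1)/6}$, and (\ref{eq:cs}) is at most $CLN^{-(m+1)/12}\le CN^{-m/12}$.
\end{proof}

The next proposition is the second stage.

\begin{proposition}\label{prop:div}
Let $\tau>0$. Let $M_0,M_1$ be bounded centered variables whose moments satisfy the matching and vanishing conditions of Theorem \ref{thm:gen}. Then the conclusion of that theorem holds for the laws of $M_0+\tau G$ and $M_1+\tau G$.
\end{proposition}

\begin{proof}
Write the data as $A+\tau G$, where $A$ has i.i.d.\ entries distributed as $M_0$. We change the rows of $A$, one at a time, to rows with entries distributed as $M_1$.

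Two $n\times p$ matrices with the same value of $A^\T A$ differ by an orthogonal factor on the left. So, for fixed $A$, the law of $(A+\tau G)^\T(A+\tau G)$ depends only on $A^\T A$. Condition on all rows but the one being changed. Call that row $a^\T$ and write $A^\T A=B+aa^\T$. We may then replace $A$ by
\[
\begin{pmatrix}B^{1/2}\\ ua^\T\end{pmatrix},
\]
with $u$ independent and uniform on the unit sphere of $\R^N$, $N=n-p$. The matrix of interest becomes $W_1+Z^\T Z$, where $Z=ua^\T+\tau G$, and $W_1$ is independent of $Z$ with a law that does not involve $a$.

Let $\ell_i$ be the likelihood ratio of $Z$ with respect to $\tau G$ when the coordinates of $a$ are distributed as $M_i$. Write $\|\cdot\|_2$ for the $L^2$ norm under the law of $\tau G$. Changing the row costs at most $\|\ell_0-\ell_1\|_2$ in $\tv$.

It costs at most $C\sqrt n\,\|\ell_0-\ell_1\|_2$ in $d_W$. Indeed, let $\phi$ be 1-Lipschitz. For fixed $W_1$, the function $\psi(Z)=\phi(W_1+Z^\T Z)$ has gradient of norm at most $2\|Z\|$. So $\Var\psi(\tau G)\le Cn$ by Fact 5, and the claim follows by applying Cauchy--Schwarz to $E(\psi-E\psi)(\ell_0-\ell_1)$.

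As there are $n$ rows, it remains to prove that
\begin{equation}\label{eq:chi}
\|\ell_0-\ell_1\|_2^2\le C\big(pN^{-\alpha/2}+p^2N^{-(\beta+\beta_0)/2}\big).
\end{equation}
For $s\in[0,1]$ put $\mu_j(s)=(1-s)EM_0^j+sEM_1^j$, and define
\[
k_{st}(q)=\sum_{j\ge0}\frac{(q/\tau^2)^j}{j!}\,\mu_j(s)\mu_j(t).
\]
This equals $E\exp(qMM'/\tau^2)$ for independent variables $M,M'$ drawn from the two mixtures, so it is positive. Gaussian integration gives
\[
E\ell_i\ell_{i'}=E\exp\big(\ip u{u'}\ip a{a'}/\tau^2\big)=E\,k_{ii'}(q)^p ,
\]
with $q$ distributed as in Fact 3. Writing $k=k_{st}(q)$, we get
\begin{equation}\label{eq:st}
\|\ell_0-\ell_1\|_2^2=\int_0^1\!\!\int_0^1E\big[p\,k^{p-1}\partial_s\partial_tk+p(p-1)k^{p-2}\,\partial_sk\,\partial_tk\big]\,ds\,dt .
\end{equation}
The following bounds hold uniformly for $|q|\le1$ and $s,t\in[0,1]$:
\begin{itemize}
\item $k\le1+Cq^2$, and $|k_{st}(q)-k_{st}(-q)|\le C|q|^{\beta_0}$;
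\item $\partial_sk$ and $\partial_tk$ are $O(|q|^{\min(\alpha,\beta)})$;
\item $\partial_s\partial_tk$ has even part $O(|q|^\alpha)$ and odd part $O(|q|^\beta)$.
\end{itemize}
Since $q$ is symmetric, the odd part of $\partial_s\partial_tk$ is integrated only against the odd part of $k^{p-1}$. The latter is at most $Cp|q|^{\beta_0}e^{Cpq^2}$. If $\gamma_0$ is small enough, Fact 3 gives $E|q|^je^{Cpq^2}\le C_jN^{-j/2}$. So (\ref{eq:st}) is at most
\[
C\big(pN^{-\alpha/2}+p^2N^{-(\beta+\beta_0)/2}+p^2N^{-\min(\alpha,\beta)}\big).
\]
The last term is dominated by the first two, because $p\le N$ and $\beta\ge\beta_0$. This proves (\ref{eq:chi}).
\end{proof}

We now put the two stages together.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Fix $m\ge\max(24\alpha+24,\beta)$.

We first construct laws with a Gaussian component. For $\xi$ of law $f_i$, consider the real numbers $E(\xi+\sqrt{-1}\,\tau G)^j$, $0\le j\le2m$. Their Hankel matrix is positive definite at $\tau=0$, and hence for some $\tau>0$, which we take common to $i=0,1$. Gaussian quadrature provides a finitely supported variable $M_i$ that has these numbers as its moments up to order $m$. The law $f_i^*$ of $M_i+\tau G$ then has the same first $m$ moments as $f_i$.

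This law is regular. Indeed, the derivatives of $\log f_i^*(y)+y^2/(2\tau^2)$ are constant multiples of cumulants of exponential tilts of the bounded variable $M_i$. Moreover, for $j\le m$, the moment $EM_i^j$ is a fixed linear combination of those moments of $f_i$ whose order is at most $j$ and has the parity of $j$. So $M_0,M_1$ satisfy the assumptions of Proposition \ref{prop:div}, which gives the desired bounds for $W_{f_0^*}$ and $W_{f_1^*}$.

Next, change the entries of $Y$ from $f_i$ to $f_i^*$ one at a time, finishing each row before starting the next. At every step, at least $N=\lfloor(n-1)/2\rfloor$ of the other rows have i.i.d.\ entries from one and the same law, either $f_i$ or $f_i^*$. Apply Proposition \ref{prop:swap} with these rows, after permuting the variables. The remaining rows add an independent matrix and can be ignored by Fact 1. For $\gamma_0$ small enough, summing over the $np$ steps gives
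\[
\tv(W_{f_i},W_{f_i^*})\le Cn^{2-m/12}\le Cn^{-2\alpha}\le C\varepsilon .
\]
Both matrices satisfy $E\|W\|_F^2\le Cn^4$. A maximal coupling and the Cauchy--Schwarz inequality therefore give $d_W(W_{f_i},W_{f_i^*})\le Cn^{2-\alpha}\le C\sqrt n\,\varepsilon$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:wishart}]
The map $W\mapsto\Sigma_p^{1/2}W\Sigma_p^{1/2}/n$ does not increase $\tv$, and it multiplies $d_W$ by at most $\|\Sigma_p\|/n$. Theorem \ref{thm:main} is then the case $(\alpha,\beta,\beta_0)=(r+2,r+1,3)$ of Theorem \ref{thm:gen}, for which $\varepsilon\le2\sqrt p\,n^{-(r-2)/4}$.

For Theorem \ref{thm:wishart}, necessity was proved in Section \ref{sec:ex}. For sufficiency, let $\kappa_4=0$ and take $f_1$ Gaussian.
\begin{itemize}
\item If $\kappa_3\ne0$, the choice $(6,3,3)$ gives $\varepsilon\le2p/\sqrt n$.
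\item If $\kappa_3=0$, the choice $(6,5,5)$ gives $\varepsilon\le2\sqrt{p/n}$.
\item If $\kappa_3=\kappa_6=0$, the choice $(8,5,5)$ gives $\varepsilon\le2\sqrt p/n$.\qedhere
\end{itemize}
\end{proof}

The statistical consequences follow quickly.

\begin{proof}[Proof of Corollaries \ref{cor:vec} and \ref{cor:data}]
We use the classical averaging argument. Put $\Sigma^*(S)=\int O^\T\widehat\Sigma(OSO^\T)O\,dO$, with $dO$ the Haar probability. Then $\Sigma^*(OSO^\T)=O\Sigma^*(S)O^\T$. Taking for $O$ the reflection along an eigenvector of $S$ shows that this vector is also an eigenvector of $\Sigma^*(S)$. For Gaussian data, convexity and invariance give
\[
R_G(\Sigma^*,\Sigma)\le\int R_G(\widehat\Sigma,O\Sigma O^\T)\,dO .
\]
By Theorem \ref{thm:wishart}, each Gaussian risk is within $C\sqrt p/n$ of the corresponding $R_f$. This proves Corollary \ref{cor:vec}.

The conditional law of $YU$ given $Y$ depends only on $YY^\T$, and $GU$ has the law of $G$. So $\tv(YU,G)\le\tv(YY^\T,GG^\T)$. The right-hand side is at most $C\sqrt n/p$, by Theorem \ref{thm:wishart} applied to $Y^\T$. Multiply by $\Sigma_p^{1/2}$ and bound the largest risk from below by its average over $A=U\Sigma_p^{1/2}$. This proves Corollary \ref{cor:data}.
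\end{proof}

\section{Conclusion}

For data built from smooth independent components, a number of observations proportional to the dimension makes the law of the whole sample covariance matrix depend on six moments only. When three of them take their Gaussian values, the matrix is Wishart for all statistical purposes, whatever the population covariance. Spectrum estimation and the procedures built on it can then be analyzed in the Gaussian model.

We have determined the order of the necessary sample size, but not the constant. Our $\gamma_0$ is small and has not been optimized, and we have not shown that a single critical ratio separates Theorem \ref{thm:wishart} from Theorem \ref{thm:break}. We have also not found the weakest smoothness assumption under which the approximation holds.

\appendix
\section{Appendix: proof of Lemma \ref{lem:K}}

\paragraph{The crude bound.}
By (\ref{eq:shift}), $K$ is at most $(1-q^2)^{-1/2}e^{C|aa'|}$ times a value of the density of a two-dimensional projection of a translate of $F$. That density is continuous, since $f$ is rapidly decreasing, and it is bounded by Fact 6. This proves (i).

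\paragraph{Fourier representation.}
From now on $|q|\le1/2$. Note that $|a|,|a'|\le2L$. Define
\[
\chi(b,b',\theta,\theta')=\int\frac{f(y-b)f(y-b')}{f(y)}\,e^{i\theta(y-b)+i\theta'(y-b')}\,dy .
\]
For fixed $a,a'$, consider the image of the measure $F(y-au)F(y-a'u')F(y)^{-1}dy$ under the map $y\mapsto(\ip uy-a,\ip{u'}y-a')$. Its density is continuous, by (\ref{eq:shift}), and equals $K$ at the point $(w,w)$. Its Fourier transform is integrable, as we check below. Hence
\begin{equation}\label{eq:four}
K=\frac1{(2\pi)^2}\iint e^{-iw(t+t')}\prod_s\chi(au_s,a'u_s',tu_s,t'u_s')\,dt\,dt' .
\end{equation}
Let $\xi$ have law $f$. By (\ref{eq:mixed}),
\[
\chi=e^{i(\theta b'+\theta'b)}\,E\exp\big(bb'\,\bar V(\xi)+i(\theta+\theta')\xi\big),\qquad
\bar V(y)=\int_0^1\!\!\int_0^1V''(y+\sigma b+\sigma'b')\,d\sigma\,d\sigma' .
\]
So $\log\chi$ is smooth near the origin, and
\begin{equation}\label{eq:taylor}
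\log\chi=Jbb'+i(\theta b'+\theta'b)-\tfrac12(\theta+\theta')^2+O\big(\|(b,b',\theta,\theta')\|^3\big).
\end{equation}
Moreover, $\chi$ does not depend on $b$ when $b'=\theta'=0$.

\paragraph{Low frequencies.}
Let $T^2=t^2+t'^2$, and let $K_0$ be the part of (\ref{eq:four}) with $T\le L$. There all the arguments of $\chi$ are $O(L^2/\sqrt N)$, so the product equals $e^\Xi$ with $\Xi=\sum_s\log\chi$. Flatness gives $\sum_s(|u_s|+|u_s'|)^3\le CL/\sqrt N$. Hence (\ref{eq:taylor}) yields
\begin{equation}\label{eq:Xi}
\Xi=Jqaa'+iq(ta'+t'a)-\tfrac12(t^2+2qtt'+t'^2)+O(L^4/\sqrt N).
\end{equation}
Integrating $|e^\Xi|$, we obtain
\[
2\pi|K_0|\le(1-q^2)^{-1/2}\exp\big(Jqaa'+CN^{-23/50}\big).
\]

\paragraph{High frequencies.}
Let $\rho$ be the probability density proportional to $fe^{bb'\bar V}$, and let a hat denote a characteristic function. Then $|\chi|=\chi(b,b',0,0)\,|\hat\rho(\theta+\theta')|$. For small $b,b'$ we have $\rho\ge f/2$ and $\int|\rho'|\le C$. Therefore
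\[
|\hat\rho(\theta)|\le\min\Big\{\frac{1+|\hat f(\theta)|}2,\ \frac C{|\theta|}\Big\}\le(1+c\theta^2)^{-1/2}.
\]
The numbers $\theta_s=tu_s+t'u_s'$ satisfy $\sum_s\theta_s^2\ge T^2/2$ and $\theta_s^2\le2T^2/Q$, where $Q=N/L^2$. By concavity of the logarithm,
\[
\prod_s(1+c\theta_s^2)^{-1/2}\le(1+2cT^2/Q)^{-Q/8}.
\]
The integral of the right-hand side over $T>L$ is $O(e^{-cL^2})$. By (\ref{eq:Xi}) at $t=t'=0$, we also have $\prod_s\chi(au_s,a'u_s',0,0)\le Ce^{Jqaa'}$. Thus
\[
|K-K_0|\le Ce^{Jqaa'-cL^2}.
\]
Together with the bound on $K_0$, this proves (ii) for large $N$.

\paragraph{Derivatives.}
Suppose that $|q|\le N^{-1/5}$. Then $|Jqaa'|\le C$, so $K-K_0=O(e^{-cL^2})$, and $|e^\Xi|\le Ce^{-T^2/4}$ for $T\le L$. In $K_0$, the variable $x$ appears only through $a=x-w$.

By (\ref{eq:taylor}), $\partial_b\log\chi=Jb'+i\theta'+O(\|(b,b',\theta,\theta')\|^2)$. Hence
\[
\partial_a\Xi=q(Ja'+it')+O(L^3/\sqrt N)=O(N^{-1/6}).
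\]
For $j\ge2$, the derivative $\partial_b^j\log\chi$ vanishes when $b'=\theta'=0$, so it is $O(|b'|+|\theta'|)$. Therefore
\[
|\partial_a^j\Xi|\le C_jL\sum_s|u_s|^j|u_s'|\le C_jL(L/\sqrt N)^{j-1}\le C_jN^{-j/6}.
\]
The chain rule now gives $|\partial_a^je^\Xi|\le C_jN^{-j/6}e^{-T^2/4}$. Integrating over $T\le L$ proves (iii).\qed

\end{document}
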